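\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\p}{\partial}

\title{Conformal Poincar\'e coset models $ISO(d-1,1)/\R^n$\\ in every dimension $d\ge4$ and their T-duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every $d\ge4$ we construct a $\sigma$-model on the Poincar\'e group $ISO(d-1,1)$ which couples the translations to the Lorentz variables and is conformal to all orders in $\alpha'$, although the group admits no non-degenerate WZWN action. Conformal invariance survives the gauging of any non-null subgroup $\R^n$ of translations. The cosets have an everywhere non-degenerate metric, an axion field and a constant dilaton, and are self-dual along the remaining translations. We give their backgrounds in closed form at leading order. For $d=4$ the central charge is exactly $10-n$. We also find a conformal model of Lorentzian signature on $ISO(2,1)$ which has inequivalent T-duals.
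\end{abstract}

\noindent Pacs: 11.25.-w, 11.25.Hf, 11.30.Cp

\noindent Keywords: conformal invariance, coset construction, Poincar\'e group, sigma models, T-duality

\section{Introduction}

The group $ISO(2,1)$ carries a WZWN action \cite{sss}, and Stern wrote down Poincar\'e-valued string Lagrangians in any dimension \cite{stern}. Casadio and Harms \cite{ch} enlarged this family and gauged a subgroup $H\sim\R^n$ of the translations. They obtained $\sigma$-models in
\[
N=d(d+1)/2-n
\]
dimensions, together with formal T-duality maps. They worked out two non-degenerate cases, $(d,n)=(2,1)$ and $(3,0)$, which are the only ones in their family when the gauge field enters linearly. The first is flat and the second is the WZWN model. Conformal invariance of the general coset was not established, and their related papers \cite{ch2} concern $d=3$.

The current algebra construction for non-semisimple groups \cite{nw} cannot reach $d\ge4$, because it needs a non-degenerate invariant form. The translations are null for any invariant form, so they must be paired equivariantly with Lorentz generators, which is impossible for $d\ge4$. Homogeneous backgrounds other than WZWN models are known on quotients of compact groups \cite{gmm,brf}. The left invariant solutions of the one-loop equations have been classified on three-dimensional groups, and on large classes of four-dimensional and solvable groups \cite{cortes}. For $d\ge 4$, however, we know of no conformal Poincar\'e coset in the literature beyond the product of a Lorentz WZWN model with free bosons, in which the two parts of the group do not interact.

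In this paper we establish the following result.
\begin{quote}
\emph{For every $d\ge4$ there is a left invariant action on $ISO(d-1,1)$ with this property. If $H\sim\R^n$, $0\le n\le d$, is any subspace of translations on which the Minkowski metric is non-degenerate, the coset by $H$ has an everywhere non-degenerate metric and is conformal to all orders in $\alpha'$, with constant dilaton. For $n<d$ the coupling between translations and Lorentz variables cannot be removed by a change of coordinates.}
\end{quote}
This covers all the coordinate subgroups gauged in Ref.~\cite{ch}. By ``conformal to all orders'' we mean that the displayed background is the leading term of a formal series in $\alpha'$ whose Weyl anomaly reduces to a constant central charge.

A toy model shows the mechanism. Take
\begin{equation}
S=\int d^2\sigma\left[\p_+t\,\p_-\tilde t+\p_+x\cdot\p_-x+\p_+t\;f(t)\cdot\p_-x\right],
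\end{equation}
with $x=(x^1,x^2)$, and gauge $x^2$ by $\p_\pm x^2\to\p_\pm x^2+\xi_\pm$. The field $\xi_+$ imposes $\p_-x^2+\xi_-=0$, which leaves an action of the same form for $x^1$. Both actions are conformal. Indeed $t$ contracts only with $\tilde t$, which is absent from the vertex. Thus $j$ vertices leave $j$ factors $\p_+t$, whereas a counterterm has room for only one. This is the idea behind the chiral null models of Horowitz and Tseytlin \cite{ht} (see also Ref.~\cite{forste}).

On the Poincar\'e group, $f$ must be a Lorentz vector built from the group element, and it must have zero anomalous dimension. In the usual Lorentz WZWN model that dimension is proportional to $d-1$. A similar obstacle is met by the Kerr--Schild deformations of Ref.~\cite{iss}, which are scale invariant but not Weyl invariant. Our main task is to remove it. For $d=4$ we use a complex level. For $d\ge5$ we construct a different fixed point on the Lorentz group, which has left invariant currents of both chiralities, and move along the marginal line they generate until the anomalous dimension of the coupling vanishes.

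The result has limits. Like the six-dimensional example of Ref.~\cite{ch}, the backgrounds with $d\ge4$ have more than one time direction. We do not discuss unitarity or effects non-perturbative in $\alpha'$, and we do not classify all conformal actions.

Section~\ref{ungauged} defines the action. In Section~\ref{gauged} we gauge it and reduce conformal invariance of all its cosets to three conditions on the Lorentz part. Section~\ref{tdual} treats T-duality. The conditions are met for $d=4$ in Section~\ref{four} and for $d\ge5$ in Section~\ref{five}. Section~\ref{three} contains a model with a single time direction in $d=3$.

\section{The ungauged action}
\label{ungauged}

We write group elements as $(\Lambda,x)$ and use the left invariant forms
\begin{equation}
V=\Lambda^{-1}dx\ ,\qquad W=\Lambda^{-1}d\Lambda\ .
\end{equation}
A dot denotes the scalar product $\eta=(-,+,\dots,+)$, with orthonormal basis $e_0,\dots,e_{d-1}$. Lagrangians have the form $(G+B)_{ab}\,\p_+X^a\p_-X^b$, with the usual factor proportional to $1/\alpha'$ understood, and $\cH=dB$ is the axion field. A subscript $\pm$ on a one-form denotes its world-sheet component.

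Let $\ell=e_0+e_1$, and let $D$ be the boost generator in the $01$ plane, so that $D\ell=\ell$. We define
\begin{equation}
u=\Lambda\ell\ ,\qquad \theta^a=e_a\cdot W\ell\quad(a\ge2)\ ,\qquad\omega=\theta^2\ .
\end{equation}
If $\theta^D$ is the component of $W$ along $D$, then
\begin{equation}
du=u\,\theta^D+\sum_{a\ge2}\Lambda e_a\,\theta^a\ .
\label{du}
\end{equation}
The action is
\begin{equation}
S=S_0(\Lambda)+\int d^2\sigma\left[V_+\cdot V_-+\mu\,\omega_+\,\ell\cdot V_-\right],\qquad\mu\neq0\ ,
\label{S}
\end{equation}
where $S_0$ is a left invariant $\sigma$-model on the Lorentz group, with metric $G_0$ and axion $\cH_0$. Note that $V_+\cdot V_-=\p_+x\cdot\p_-x$ and $\ell\cdot V=u\cdot dx$.

The last term is the coupling $S_2$ of Ref.~\cite{ch}, with $K^{(2)}_{ijk}\propto\ell_i\,(e_2)_{[j}\ell_{k]}$. We depart from that paper by allowing symmetric parts in $K^{(1)}$ and $K^{(3)}$, and a Wess--Zumino term in $S_0$. Without the symmetric parts the ungauged metric has rank at most $2d$, so it is degenerate for all $d\ge4$.

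We say that a quantity has \emph{boost weight} $w$ if it is multiplied by $e^{ws}$ under
\begin{equation}
\Lambda\to\Lambda\,e^{sD}\ ,\qquad x\to x\ .
\label{boost}
\end{equation}
The entries of $\Lambda$ and the components of $W$ decompose into weights $-1,0,1$. Both $u$ and $\theta^a$ have weight $1$, so the $\mu$ term has weight $2$. Our first condition on $S_0$ is the following.
\begin{itemize}
\item[(A)] $S_0$ is invariant under Eq.~(\ref{boost}), $G_0$ is non-degenerate, and $S_0$ is conformal to all orders with constant dilaton.
\end{itemize}

\section{The gauged action}
\label{gauged}

\subsection{Eliminating $\xi$}

We gauge $H$ by replacing $\p_\pm x$ with $\p_\pm x+\xi_\pm$, where $\xi_\pm\in H$. Since $\eta$ is non-degenerate on $H$, we have $\R^d=H\oplus H^\perp$. The components along $H$ contribute
\begin{equation}
\left(\p_+x_H+\xi_++\mu\,\omega_+u_H\right)\cdot\left(\p_-x_H+\xi_-\right)
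\end{equation}
to the Lagrangian. A shift of $\xi_\pm$ turns this into $\xi_+\cdot\xi_-$, whose integral is a constant. Therefore
\begin{equation}
S_{\rm eff}=S_0(\Lambda)+\int d^2\sigma\left[\p_+x\cdot\p_-x+\mu\,\omega_+\,u\cdot\p_-x\right],\qquad x\in H^\perp\ ,
\label{Seff}
\end{equation}
and no dilaton is generated. Setting $\xi=-dx_H$ gives the same answer, so the two prescriptions of Ref.~\cite{ch} agree here. The background is
\begin{equation}
ds^2=ds_0^2+dx\cdot dx+\mu\,\omega\;u\cdot dx\ ,\qquad
\cH=\cH_0+\frac{\mu}{2}\,d(u_i\,\omega)\wedge dx^i\ .
\label{back}
\end{equation}

\subsection{Symmetries and geometry}
\label{geometry}

The coset is invariant under translations along $H^\perp$ and under the left action of the Lorentz transformations which preserve $H$. It is also invariant under Eq.~(\ref{boost}) combined with $\mu\to e^{-2s}\mu$. Boost weights give three further properties.

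First, the metric never degenerates. The number $G_0^{-1}(\omega,\omega)$ is a constant of weight $2$, so it is zero. The block formula for the determinant, in the frame $(W,dx)$, then gives
\begin{equation}
\det G=\det G_0\;\det\!\left(\eta_{ij}-\tfrac{\mu^2}{4}\,G_0^{-1}(\omega,\omega)\,u_iu_j\right)_{H^\perp}
=\det G_0\;\det\eta|_{H^\perp}\ .
\end{equation}
In particular $G^{-1}$ is polynomial in $\mu$, and the signature does not depend on $\mu$.

Second, every polynomial scalar invariant of the curvature, the axion and their derivatives has the constant value that it takes in $S_0$. The coefficient of $\mu^j$ in such an invariant must have weight $2j$. It is a polynomial of degree $j$ in the entries of $\Lambda$, so its weights are at most $j$, and it vanishes for $j>0$.

Third, the coupling is not a coordinate effect when $n<d$. Take $0\ne v\in H^\perp$. By Eq.~(\ref{du}), the form $F_v=d(v\cdot u\;\omega)$ contains the term
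\begin{equation}
(v\cdot\Lambda e_3)\;\theta^3\wedge\omega\ ,
\end{equation}
whose coefficient is non-zero on a dense open set. No contraction $\iota_Z\cH_0$ contains $\theta^3\wedge\omega$, because $\cH_0$ has weight zero and $W$ has no component of weight $-2$. Now restrict the two-forms $\iota_Z\cH$ to the Lorentz directions. They span all the $\iota_Z\cH_0$ together with all the $F_v$. At a generic point the map $Z\mapsto\iota_Z\cH$ therefore has larger rank than it has anywhere for $\mu=0$, and the two backgrounds are not locally equivalent.

\subsection{Conformal invariance}
\label{conformal}

We pass to a Euclidean world-sheet, $\sigma^+\to z$, and work with local operators polynomial in $\Lambda$ and in the derivatives of the fields. Up to $O(\alpha')$, the conformal weights $(h,\bar h)$ of such an operator count its derivatives $\p_+$ and $\p_-$. The remaining conditions on $S_0$ are these.
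\begin{itemize}
\item[(B)] The operators $u^i\omega_+$ are Virasoro primaries of weights $(1,0)$.
\item[(C)] The product of $j$ of them expands in operators with $h\ge j+O(\alpha')$.
\end{itemize}
We now show that (A), (B) and (C) make every coset (\ref{Seff}) conformal, with central charge
\begin{equation}
c=c(S_0)+d-n\ .
\label{c}
\end{equation}

At $\mu=0$ this is clear. By (B), the perturbation $O=\omega_+\,u\cdot\p_-x$ is a primary of weights $(1,1)$, so its integral is Weyl invariant. An anomaly can only come from regions where $j\ge2$ insertions of $O$ collide. We exclude these with a rotationally invariant cutoff.

The free bosons contribute non-negative weights. By (C), every operator in the expansion of the cluster then has $h\ge2+O(\alpha')$ and $\bar h\ge O(\alpha')$. Its coefficient is homogeneous of degree $(h-j,\bar h-j)$ in the $j-1$ relative positions, up to logarithms. The integral over the size $\epsilon$ and the orientation $\vartheta$ of the cluster is thus
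\begin{equation}
\int d\epsilon\;\epsilon^{\,h+\bar h-3}\int d\vartheta\;e^{i(h-\bar h)\vartheta}\ .
\end{equation}
At each order in $\alpha'$, the first factor converges at $\epsilon=0$ unless the classical weights are $(2,0)$. In that case the second factor vanishes. Every sub-cluster obeys the same bound, so no counterterm is needed.

A local rescaling of the cutoff produces boundary terms proportional to $\epsilon^{h+\bar h-2}$, with the same angular factor at leading order in $\epsilon$. These vanish for the same reason. Hence the theory is Weyl invariant, and neither the dilaton nor the central charge changes. At each loop order the anomaly is polynomial in $\mu$, since $G$, $G^{-1}$ and $\cH$ are. The conclusion therefore holds for finite $\mu$.

\subsection{A null current}
\label{null}

Condition (C) will come from current algebra. Suppose that a left invariant conformal model on the Lorentz group has holomorphic currents $J_Z$, which generate right multiplication by a subalgebra containing $D$. Suppose also that $\omega_+$ is proportional to $J_T$, where
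\begin{equation}
T\ell=0\ ,\qquad[D,T]=T\ .
\label{T}
\end{equation}
The $u^i$ are the only functions of weight one which form a vector under the left action. They cannot mix with other operators, and so have definite weights $(\Delta,\Delta)$.

The product $J_T(z)\,u^i(0)$ is regular. Its simple pole is proportional to $(\Lambda T\ell)^i=0$, and higher poles would require operators of negative classical dimension. The product $J_T(z)J_T(0)$ is regular as well, since $[T,T]=0$ and its double pole is a constant of weight two. The modes $J_{T,m}$ therefore commute with one another and with $u^i(z)$.

Let $L_m$ be the Virasoro generators. For $m>0$ we get $L_mJ_{T,-1}u^i=J_{T,m-1}u^i=0$, so that
\begin{equation}
u^i\omega_+\ \mbox{is primary, with weights}\ (1+\Delta,\Delta)\ .
\label{weights}
\end{equation}
In the state $\prod_{r=1}^jJ_T(z_r)\,u^{i_r}(z_r)\,|0\rangle$, the modes with $m\ge0$ can be moved to the vacuum, which they annihilate. Every surviving term has the form
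\begin{equation}
J_{T,-m_1}\cdots J_{T,-m_j}\,\Psi\ ,\qquad m_r\ge1\ ,
\end{equation}
where $\Psi$ occurs in the product of the $u$'s. Since $h(\Psi)\ge O(\alpha')$, this proves (C). For such a model, (B) is the statement $\Delta=0$.

\section{T-duality}
\label{tdual}

Let $U\subset H^\perp$ be any subspace on which $\eta$ is non-degenerate. Following Buscher \cite{buscher}, we gauge $U$ in Eq.~(\ref{Seff}), add a multiplier $\tilde x\in U$ which makes the gauge field flat, and fix $x_U=0$. The terms along $U$ become
\begin{equation}
\xi_+\cdot\xi_-+\mu\,\omega_+\,u\cdot\xi_-+\p_+\tilde x\cdot\xi_--\xi_+\cdot\p_-\tilde x\ .
\end{equation}
The integral over $\xi_+$ sets $\xi_-=\p_-\tilde x$ with a constant Jacobian, and leaves
\begin{equation}
\p_+\tilde x\cdot\p_-\tilde x+\mu\,\omega_+\,u\cdot\p_-\tilde x\ .
\end{equation}
This is Eq.~(\ref{Seff}) again. Every coset is thus self-dual along every such $U$, with no shift of the dilaton.

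Whether dual Poincar\'e geometries are physically distinct was left open in general in Ref.~\cite{ch}. For the present cosets and this duality they are not. In Section~\ref{three} we meet a model for which they are.

\section{The four-dimensional case: $ISO(3,1)$}
\label{four}

The complexification of $so(3,1)$ is $sl(2)\oplus sl(2)$, so its WZWN model has two levels $\kappa_1,\kappa_2$. The action is real when they are complex conjugate, and only their sum is quantized \cite{witten}. The functions in the representation $(j_1,j_2)$ have weights $h=\bar h$ given, together with the central charge, by \cite{kz}
\begin{equation}
h=\sum_{r=1}^2\frac{j_r(j_r+1)}{\kappa_r+2}\ ,\qquad c=\sum_{r=1}^2\frac{3\kappa_r}{\kappa_r+2}\ .
\end{equation}
These formulas follow algebraically from the Sugawara construction and hold for complex levels. We take for $S_0$ the model with
\begin{equation}
\kappa_1=-2+i\kappa\ ,\qquad\kappa_2=-2-i\kappa\ ,
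\end{equation}
where $\kappa$ is real and $1/\kappa$ plays the role of $\alpha'$. Pairs of levels with sum $-4$ are familiar from the modified regular representation of Ref.~\cite{fs}.

Condition (A) holds in any WZWN model. The form $\omega_+$ is the current of a null rotation $T$ in the span of $\ell\wedge e_2$ and $\ell\wedge e_3$, which satisfies Eq.~(\ref{T}). This gives (C). The vector representation is $(\frac12,\frac12)$, so
\begin{equation}
\Delta=\frac34\left(\frac1{i\kappa}-\frac1{i\kappa}\right)=0\ ,
\end{equation}
which gives (B). The same cancellation yields $c(S_0)=6$. All the cosets are therefore conformal, with
\begin{equation}
c=10-n
\end{equation}
for every $\kappa$ and $\mu$.

For an explicit form we lift $\Lambda$ to $SL(2,\mathbb{C})$ and use complex Gauss coordinates,
\begin{equation}
\begin{pmatrix}1&0\\ \zeta&1\end{pmatrix}
\begin{pmatrix}e^\phi&0\\0&e^{-\phi}\end{pmatrix}
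\begin{pmatrix}1&\chi\\0&1\end{pmatrix}.
\end{equation}
Then $u=e^{\phi+\bar\phi}\,(1+|\zeta|^2,\,1-|\zeta|^2,\,2\,{\rm Re}\,\zeta,\,2\,{\rm Im}\,\zeta)$. At leading order, with $k\propto\alpha'\kappa$, the Lagrangian is
\begin{equation}
k\,{\rm Im}\left(\p_+\phi\,\p_-\phi+e^{2\phi}\,\p_+\zeta\,\p_-\chi\right)
+\p_+x\cdot\p_-x+2\mu\,{\rm Re}\left(e^{2\phi}\p_+\zeta\right)u\cdot\p_-x\ .
\end{equation}
This has the chiral null form of the toy model, with $(\zeta,\chi)$ in place of $(t,\tilde t)$. The metric $G_0$ is proportional to $\epsilon_{ijkl}W^{ij}W^{kl}$ and has signature $3+3$.

As a check, on functions independent of $\chi$ the Laplacian is proportional to $(\p_\phi^2+2\p_\phi)-(\p_{\bar\phi}^2+2\p_{\bar\phi})$. This annihilates $u$, as $\Delta=0$ requires.

\section{The case $d\ge5$}
\label{five}

The Lorentz WZWN model now has a single level and $\Delta\neq0$, so we need another starting point.

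\subsection{A fixed point on the Lorentz group}
\label{fixed}

We use the action principle for the Weyl anomaly \cite{cfmp,osborn}. Order by order in $\alpha'$, the conformal $\sigma$-models of dimension $N$ and central charge $c$ are the stationary points of
\begin{equation}
\int\sqrt{|G|}\,e^{-2\Phi}\left[\frac{2(c-N)}{3\alpha'}+R+4(\p\Phi)^2-\frac1{12}\cH^2+O(\alpha')\right],
\label{eff}
\end{equation}
where the omitted terms are local scalars built from the curvature, $\cH$, $\p\Phi$ and their covariant derivatives.

Set $p=d-2$. Split Minkowski space into $E_1={\rm span}(e_0,\dots,e_{p-1})$ and the space-like plane $E_2$ orthogonal to it. To cover Section~\ref{three} as well, we allow $p=1$ or $p\ge3$ and keep the translations for the moment. The group $O(p-1,1)\times O(2)$ acts by automorphisms on the Poincar\'e algebra, which decomposes as
\begin{equation}
so(p-1,1)\ \oplus\ so(2)\ \oplus\ (E_1\otimes E_2)\ \oplus\ E_1\ \oplus\ E_2\ .
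\label{split}
\end{equation}
The first summand is absent for $p=1$. Since reflections are included, the summands are absolutely irreducible, non-trivial and pairwise inequivalent. Hence there is no invariant vector or two-form, and an invariant symmetric tensor has one coefficient per summand.

Let $Q(Z_1,Z_2)=-\frac12{\rm Tr}\,(Z_1Z_2)$ in the vector representation. We take a constant dilaton, the metric
\begin{equation}
G=k\,g_1Q\ \oplus\ k\,g_2Q\ \oplus\ k\,y\,Q\ \oplus\ \rho\,\eta\ \oplus\ \eta\ ,
\label{ansatz}
\end{equation}
and the axion $\cH(Z_1,Z_2,Z_3)=-k\,Q(Z_1,[Z_2,Z_3])$ on the Lorentz algebra. The overall scale of the last two blocks is immaterial, because rescaling $x$ is an automorphism.

The Euler--Lagrange tensors of Eq.~(\ref{eff}) are invariant, so the equation for $B$ holds identically. The dilaton equation determines $c$. For the metric equation, vary the coefficients of $G$ at fixed $\sqrt{|G|}\,e^{-2\Phi}$. The total derivative in this variation is the divergence of an invariant vector, and is therefore zero. The metric equation thus holds exactly when the bracket in Eq.~(\ref{eff}) is stationary as a function of $g_1,g_2,y,\rho$.

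On a unimodular group with structure constants $f_{ab}{}^c$, the scalar curvature is \cite{besse}
\begin{equation}
R=-\tfrac14\,G^{aa'}G^{bb'}G_{cc'}\,f_{ab}{}^cf_{a'b'}{}^{c'}-\tfrac12\,G^{ab}f_{ac}{}^ef_{be}{}^c\ .
\end{equation}
The Killing form of the Poincar\'e algebra is $-2(d-1)Q$. Consider a metric with coefficient $k\,g_{ij}$ on $e_i\wedge e_j$ and $r_i$ on the translation $e_i$, relative to $Q$ and $\eta$. Each pair of indices gives the brackets of a Lorentz generator with two translations, and each triple gives a three-dimensional simple subalgebra. The signs $\eta_{ii}$ cancel, and $\cF\equiv k\,(R-\cH^2/12)$ equals
\begin{equation}
\cF=\sum_{i<j}\frac{d-1-\frac12\left(r_i/r_j+r_j/r_i\right)}{g_{ij}}
-\sum_{i<j<l}\frac{1+g_{ij}^2+g_{jl}^2+g_{il}^2}{2\,g_{ij}\,g_{jl}\,g_{il}}\ .
\end{equation}
For the metric (\ref{ansatz}) this becomes
\begin{align}
\cF={}&\frac{p}{y}\left(2p+2-\rho-\frac1\rho\right)
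+\frac{p(p-1)(p-2)}{12}\left(\frac3{g_1}-\frac1{g_1^3}\right)\nonumber\\
&-\frac{p}{2y^2}\left[(p-1)\left(g_1+\frac1{g_1}\right)+g_2+\frac1{g_2}\right].
\label{F}
\end{align}
Its derivatives are
\begin{align}
\p_{g_1}\cF&=\frac{p(p-1)(1-g_1^2)}{4g_1^2}\left(\frac{p-2}{g_1^2}+\frac2{y^2}\right),\nonumber\\
\p_{g_2}\cF&=\frac{p\,(1-g_2^2)}{2g_2^2\,y^2}\ ,\qquad
\p_\rho\cF=\frac{p\,(1-\rho^2)}{\rho^2\,y}\ ,\\
\p_y\cF&=\frac p{y^3}\left[(p-1)\left(g_1+\frac1{g_1}\right)+g_2+\frac1{g_2}-y\left(2p+2-\rho-\frac1\rho\right)\right].\nonumber
\end{align}
With $g_1$ omitted for $p=1$, the real critical points are
\begin{equation}
g_1,\,g_2,\,\rho\in\{+1,-1\}\ ,\qquad y=\frac{(p-1)\,g_1+g_2}{p+1-\rho}\ .
\label{crit}
\end{equation}
Here $y\ne0$ because $p\neq2$. At each of these points the Hessian is diagonal, with non-zero entries. The higher order terms in Eq.~(\ref{eff}) can therefore be compensated recursively, by inverting the Hessian at each order. Every point (\ref{crit}) extends to a solution to all orders in $\alpha'$.

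For $\rho=1$ the translations form a flat factor, and Eq.~(\ref{F}) is the corresponding function for the Lorentz group alone. The same argument applies to that group, with variables $g_1,g_2,y$. The point $g_1=g_2=y=1$ is the WZWN model. For $p\ge3$ we choose instead
\begin{equation}
g_1=1\ ,\qquad g_2=-1\ ,\qquad y=\frac{p-2}{p}=\frac{d-4}{d-2}\ ,
\label{star}
\end{equation}
and call $S_*$ the resulting conformal model on the Lorentz group.

\subsection{Chiral currents}

The left invariant vector fields $Z\in so(p-1,1)\oplus so(2)$ are Killing vectors of $S_*$. At leading order their dual forms are $Z^\flat=\pm k\,Q(Z,W)$, with the upper sign for $so(p-1,1)$ and the lower sign for $so(2)$. The Maurer--Cartan equation gives
\begin{equation}
dZ^\flat=\pm\,\iota_Z\cH\ ,
\label{chiral}
\end{equation}
and the equations of motion then imply $\p_\mp Z^\flat_\pm=0$. Classically, the $so(p-1,1)$ currents are holomorphic and the $so(2)$ current is antiholomorphic.

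We claim that this remains true to all orders. By left invariance and Eq.~(\ref{split}), the components of the exact Noether current of $Z$ are multiples of $Z^\flat_+$ and $Z^\flat_-$. They have no anomalous dimension. Indeed, a Noether current can be renormalized only by a term $\epsilon^{\alpha\beta}\p_\beta f$, and a left invariant function $f$ is constant. It is thus enough to show that the operator $Z^\flat_\mp$ does have an anomalous dimension, since its coefficient in the current must then vanish.

For a one-form $A$, couple $A_\pm$ to a free boson through $A_\pm\p_\mp x$, and linearize the one-loop equation $R_{ab}=\frac14\cH_{ace}\cH_b{}^{ce}$. This shows that the anomalous dimension of $A_\pm$ is proportional to the operator
\begin{equation}
A_a\ \mapsto\ \nabla^b(dA)_{ab}\mp\tfrac12\,\cH_{abc}\,(dA)^{bc}\ .
\end{equation}
For $A=Z^\flat$, the first term is $2R_{ab}Z^b=\frac12\cH_{ace}\cH_b{}^{ce}Z^b$. By Eq.~(\ref{chiral}), the second term cancels it for $Z^\flat_\pm$ and doubles it for $Z^\flat_\mp$. In the latter case the eigenvalue is
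\begin{equation}
\frac2k\left(p-2+\frac2{y^2}\right)\ \ \mbox{on}\ so(p-1,1)\ ,\qquad
-\frac{2p}{k\,y^2}\ \ \mbox{on}\ so(2)\ .
\end{equation}
Neither vanishes, which proves the claim.

Since $p\ge3$, both $D$ and $T=\ell\wedge e_2$ lie in $so(p-1,1)$, and $\omega$ is proportional to $Q(T,W)$. Section~\ref{null} therefore applies to $S_*$. At one loop, the weight of a function is its eigenvalue under $-\frac{\alpha'}4\nabla^2$. On the vector $\Lambda e_i$, each generator $e_i\wedge e_j$ contributes $-1/(k\,g_{ij})$ to $\nabla^2$. Hence
\begin{equation}
\Delta=\frac{\alpha'}{4k}\,C+O(\alpha'^2)\ ,\qquad C=p-1+\frac2y=\frac{p^2-p+2}{p-2}\ .
\end{equation}
So $S_*$ satisfies (A) and (C), but not yet (B).

\subsection{Making the coupling marginal}

Let $\theta^M$ be the component of $W$ along the generator $M=e_{d-2}\wedge e_{d-1}$ of $so(2)$. We define
\begin{equation}
S_0=S_*-2k\lambda\int d^2\sigma\;\theta^D_+\,\theta^M_-\ .
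\label{S0}
\end{equation}
The new term is left invariant and has boost weight zero. It is proportional to $J_D\bar J_M$, so it is an exactly marginal Abelian deformation \cite{jj}. No such term exists in the WZWN model, whose left invariant currents all have the same chirality.

We shall need $\lambda^2>1$, so we recall the standard solution in a form which covers that range. Write the interaction as a Gaussian integral over auxiliary fields $\p_-\varphi_1$ and $\p_+\varphi_2$, coupled linearly to $J_D$ and $\bar J_M$. The chiral Ward identities remove the linear couplings. In exchange, they multiply each primary of these two currents with boost weight $w$ and no $M$ charge by $e^{w\varphi_1}$, and their anomalies supply kinetic terms for $\varphi_1,\varphi_2$. With the currents suitably normalized, these fields become free bosons with kinetic matrix proportional to
\begin{equation}
\begin{pmatrix}1&1/\lambda\\1/\lambda&1\end{pmatrix},
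\end{equation}
which is invertible for all $\lambda^2\ne1$. The Jacobian of the change of variables cancels their central charge. Thus $S_0$ is conformal, with $c(S_0)=c(S_*)$, and its dilaton is constant by left invariance.

Inverting the matrix shows that $e^{w\varphi_1}$ has weights $(w^2\delta,w^2\delta)$, where
\begin{equation}
\delta=\delta_0\,\frac{\lambda^2}{1-\lambda^2}\ ,\qquad\delta_0=\frac{\alpha'}{4k}+O(\alpha'^2)\ .
\label{delta}
\end{equation}
The normalization can be read off from the geometry. In the directions $D,M$ the metric of Eq.~(\ref{S0}) is $-k\left(\begin{smallmatrix}1&\lambda\\ \lambda&1\end{smallmatrix}\right)$, and its other blocks are unchanged. It is non-degenerate for $\lambda^2\neq1$, and $G_0^{DD}=-1/[k(1-\lambda^2)]$. Therefore
\begin{equation}
-k\,\nabla^2u=\left(C+\frac{\lambda^2}{1-\lambda^2}\right)u\ ,
\end{equation}
which is Eq.~(\ref{delta}) for $w=1$.

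The operator $u^i\omega_+$ has $w=2$ and no $M$ charge. It is primary for $J_D$, because $J_{D,m}J_{T,-1}u^i$ is proportional to $J_{T,m-1}u^i=0$ for $m>0$. In the deformed theory it is therefore represented by $e^{2\varphi_1}J_Tu^i$. By Eq.~(\ref{weights}), this is a Virasoro primary of weights
\begin{equation}
(1+\Delta+4\delta,\ \Delta+4\delta)\ .
\end{equation}
Condition (B) is the single equation $\Delta+4\delta=0$. Its solution is
\begin{equation}
\lambda^2=\frac{\Delta}{\Delta-4\delta_0}=\frac{C}{C-4}+O(\alpha')
=\frac{d^2-5d+8}{d^2-9d+24}+O(\alpha')\ .
\label{lambda}
\end{equation}
The last denominator is positive and is smaller than the numerator by $4(d-4)$. For all $d\ge5$, $\lambda$ is thus real with $\lambda^2>1$, and (A) holds.

Condition (C) survives the deformation. A product of $j$ factors $e^{2\varphi_1}$ expands in $e^{2j\varphi_1}$, whose weights are $O(\alpha')$, times derivatives of $\varphi_1$, which can only raise $h$. Together with Sections~\ref{gauged} and \ref{four}, this completes the proof of the result stated in the Introduction.

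The curvature also follows. The trace of the one-loop equation gives $R=\cH^2/4$, so the dilaton equation reads $c=N-\alpha'R+O(\alpha'^2)$. Since $c$ depends on neither $\lambda$ nor $\mu$, we may evaluate $R=3\cF/2k$ at the point (\ref{star}). For every coset,
\begin{equation}
R=\frac1{4k}\left[\frac{6\,(d-2)^3}{d-4}+(d-2)(d-3)(d-4)\right].
\end{equation}
For example, $d=5$ has $y=1/3$, $\lambda^2=2$ and $R=42/k$ at leading order.

\section{A Lorentzian model in $d=3$ dimensions}
\label{three}

The critical points (\ref{crit}) with $\rho=-1$ are further conformal models on the ungauged group. In them the metric on the translations depends on $\Lambda$. Take $d=3$, $g_2=1$ and $k<0$, so that $y=1/3$. Write $\Lambda$ as a rotation by $\psi$, a boost by $\beta$ and a rotation by $\gamma$, and set $\nu=\Lambda e_0$. Then
\begin{align}
ds^2&=|k|\left[-(d\gamma+\cosh\beta\,d\psi)^2+\tfrac13\left(d\beta^2+\sinh^2\!\beta\,d\psi^2\right)\right]
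+dx\cdot dx+2\,(\nu\cdot dx)^2\ ,\nonumber\\
\cH&=\pm k\,\sinh\beta\;d\beta\wedge d\psi\wedge d\gamma\ .
\label{godel}
\end{align}
The metric on the translations is positive definite. The signature is therefore $5+1$, whereas the WZWN model on the same group has $3+3$. By Section~\ref{fixed}, this background extends to a conformal model to all orders. We make no such claim for its cosets.

The three-dimensional base is of G\"odel type and has closed time-like curves. Such a base, supported by moduli which vary over the hyperbolic plane, was found in a different setting in Ref.~\cite{godel}.

\subsection{T-dual form}

Positivity allows us to dualize along any subspace $U$ of translations, including those which are null for $\eta$. At leading order, Buscher's rules give an everywhere regular Lorentzian background with dilaton
\begin{equation}
\Phi=-\tfrac12\ln\det\left(\eta_{ij}+2\,\nu_i\nu_j\right)_U\ .
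\end{equation}
If $U$ is the line spanned by a vector $v$, or the plane orthogonal to $v$, the determinant is proportional to $v\cdot v+2\,(v\cdot\nu)^2$. The dilaton is then not constant, so these duals are not locally equivalent to Eq.~(\ref{godel}).

\section{Conclusions}

The Poincar\'e coset construction yields non-degenerate conformal $\sigma$-models for every $d\ge4$ and every non-null subgroup of translations. One action serves for all the subgroups in a given dimension, because the translations couple chirally to a null current of the Lorentz sector. The coupling is made marginal by a complex level for $d=4$, and by Eqs.~(\ref{star}), (\ref{S0}) and (\ref{lambda}) for $d\ge5$. It remains open whether a conformal Poincar\'e coset with $d\ge4$ can have a single time direction, as the model (\ref{godel}) does for $d=3$.

\end{document}
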